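\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\crk}{\operatorname{crk}}

\begin{document}

\title[The sub-Riemannian corank is not a bi-Lipschitz invariant]
{The corank of a sub-Riemannian structure is not a bi-Lipschitz invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

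\begin{abstract}
By theorems of Mitchell and Pansu, the growth vector of an equiregular sub-Riemannian manifold depends only on the bi-Lipschitz class of its distance. We show that this fails at singular points, already for the first entry of the growth vector. We construct two systems of homogeneous polynomial H\"ormander vector fields on $\R^9$, of coranks two and three at the origin, whose Carnot--Carath\'eodory distances are globally bi-Lipschitz equivalent by a map fixing the origin. Their homogeneous dimensions also differ. The equivalence comes from an $h$-principle with uniform bounds for overtwisted contact structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=(X_1,\dots,X_m)$ be a system of smooth vector fields on $\R^n$, and let $\mathcal D^j_p$ be the span at $p$ of their brackets of length at most $j$. We assume H\"ormander's condition, that is, $\mathcal D^j_p=\R^n$ for large $j$. The {\bf growth vector} of $X$ at $p$ is the sequence $n_j=\dim\mathcal D^j_p$. The {\bf corank} and the {\bf homogeneous dimension} at $p$ are
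$$\crk(X,p)=n-n_1,\qquad Q(X,p)=\sum_{j\ge1} j\,(n_j-n_{j-1}),\qquad n_0=0.$$
A point is {\bf regular} if the growth vector is constant near it, and {\bf singular} otherwise. The norm $|w|_X$ of $w\in\mathcal D^1_p$ is the least Euclidean norm of a vector $c$ with $w=\sum c_iX_i(p)$. Minimizing the corresponding length of curves gives the Carnot--Carath\'eodory distance $d_X$.

The growth vector is defined by the smooth structure, but it governs the shape of small metric balls. For instance, the ball of radius $t$ about $p$ has volume comparable to $t^{Q(X,p)}$ (see \cite{NSW}). One would like to know whether it can be recovered from the distance.

\begin{problem}[Metric corank problem]\label{prob}
Let $X$ and $Y$ be H\"ormander systems on $\R^n$, and suppose that there is a germ of bi-Lipschitz homeomorphism $(\R^n,d_X,0)\to(\R^n,d_Y,0)$. Do $X$ and $Y$ have the same growth vector at $0$? Do they at least have the same corank?
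\end{problem}

When both points are regular, the answer is yes. The metric tangent cones are then Carnot groups, by Mitchell \cite{Mi}, and bi-Lipschitz equivalent Carnot groups are isomorphic, by Pansu \cite{Pa}. Margulis and Mostow \cite{MM} extended Pansu's differentiability theorem to equiregular manifolds.

This argument leaves the singular case open. Bella\"iche \cite{Be} proved that the tangent cone at a singular point is the nilpotent approximation, which is in general only a quotient of a Carnot group. Boscain, Charlot, Ghezzi and Sigalotti \cite{BCGS} classified generic almost-Riemannian structures on compact oriented surfaces up to bi-Lipschitz diffeomorphism, and Ghezzi and Jean \cite{GJ} studied the Hausdorff volume near the singular set. Isometries are rigid: the Myers--Steenrod theorem was proved for equiregular manifolds in \cite{CL} and, recently, in general in \cite{Iso}. As far as we know, Problem \ref{prob} has not been decided at singular points.

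We answer both of its questions in the negative, with examples that are their own tangent cones.

\begin{customthm}{\ref*{thm:main}}
For every sufficiently large integer $N$ there are H\"ormander systems $X$ and $Y$ of polynomial vector fields on $\R^9$, homogeneous of degree $-1$ for the weights
$$(1,1,1,1,1,1,1,8N+1,4N+1)\quad\text{and}\quad(1,1,1,1,1,1,2,8N+1,4N+1)$$
respectively, and a bi-Lipschitz homeomorphism $(\R^9,d_X)\to(\R^9,d_Y)$ fixing the origin. We have
$$\crk(X,0)=2,\qquad \crk(Y,0)=3,\qquad Q(Y,0)=Q(X,0)+1.$$
\end{customthm}

By taking products, we find arbitrarily many coranks in a single bi-Lipschitz class (see Corollary \ref{cor:prod}). The examples are rank-varying, and we do not decide Problem \ref{prob} for distributions of constant rank.

Both systems span contact structures outside a set of dimension three. We make these structures overtwisted at every scale near that set, using the conical singularities of Eliashberg and Murphy \cite{EM} and a criterion of Casals, Murphy and Presas \cite{CMP}. We then apply the $h$-principle of Borman, Eliashberg and Murphy \cite{BEM} at all scales, with uniform bounds (see Proposition \ref{prop:equiv}). This step is a quantitative counterpart of Eliashberg's classification of contact structures that are overtwisted at infinity on open $3$-manifolds \cite{El}.

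\section{Overtwisted contact structures}

An {\bf almost contact structure} on a $(2m+1)$-manifold is a pair $(\alpha,\omega)$ of a $1$-form and a $2$-form such that $\alpha\wedge\omega^m$ has no zeros. It is {\bf genuine} on an open set if $\omega=d\alpha$ there. In \cite{BEM} only the hyperplane field and its conformal symplectic structure are recorded. This makes no difference, since the pairs defining given cooriented data form a convex set. A {\bf formal path} is a smooth path $(\alpha_t,\omega_t)$, $t\in[0,1]$, of almost contact structures which is stationary and genuine for $t$ near $0$ and for $t$ near $1$. We call it genuine on an open set if all its members are.

The linear almost contact structures inducing a given orientation form a space homotopy equivalent to $SO(2m+1)/U(m)$. This space is connected and simply connected, and
\begin{equation}\label{eq:htpy}
SO(5)/U(2)\cong SO(6)/U(3)\cong\mathbb{CP}^3,\qquad \pi_5(SO(9)/U(4))=\pi_5(SO/U)=0.
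\end{equation}

We shall not need the definition of an overtwisted contact structure. By Gray's stability theorem, being overtwisted on a given open set is an open condition on contact forms. We also use the following three results.

\begin{theorem}[{\cite[Theorems 1.2 and 1.6, Corollaries 1.3 and 1.4]{BEM}}]\label{thm:BEM}\
\begin{enumerate}
\item Every almost contact structure on a closed manifold is homotopic to an overtwisted contact structure.
\item Every contact ball embeds, preserving the cooriented contact structure, in every overtwisted contact manifold of the same dimension.
\item Let $A\subset M$ be closed with $M\setminus A$ connected. Suppose that a formal path on $M$ is genuine near $A$, and equals a fixed overtwisted contact structure on a ball in $M\setminus A$. Then it is homotopic to a genuine path, relative to its ends and to a neighbourhood of $A$.
\end{enumerate}
\end{theorem}

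Item (3) combines the two cited theorems. Theorem 1.6 of \cite{BEM}, for the foliation by copies of $M$, deforms the path to a genuine one relative to the ball and to a neighbourhood of $A$, but may move its ends. By Theorem 1.2 of \cite{BEM}, the two paths traced by the ends can be made genuine relative to the same sets. One inserts them in the intervals where the original path is stationary.

\begin{theorem}[{\cite[Section 3]{CMP}}]\label{thm:CMP}
If $(M,\ker\alpha)$ is overtwisted, then so is $(M\times\R^2,\ker(\alpha+x\,dy-y\,dx))$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{EM}}]\label{thm:EM}
A connected almost symplectic cobordism of dimension at least six between non-empty contact manifolds, whose negative end is overtwisted, carries a Liouville cobordism structure between the same contact manifolds.
\end{theorem}

We need a localized form of Theorem \ref{thm:BEM}.

\begin{lemma}\label{lem:local}
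Let $U\subset M$ be open, connected and relatively compact, and let $A\subset M$ be closed. Suppose that a formal path is genuine near $A$ and that both its ends are overtwisted on $U$. Then it can be modified in an arbitrarily small neighbourhood of $\overline U$, keeping its ends, so that it becomes genuine near $A\cup\overline U$.
\end{lemma}

\begin{proof}
Embed one closed overtwisted ball in $U$ twice, as a contact ball for each of the two ends. The embeddings induce the same orientation, so they differ by an isotopy $\psi_t$ compactly supported in $U$. We pull the path back by $\psi_t$, and push the result forward at the end. On the ball we now have a loop of almost contact structures. This loop is contractible, so after a modification compactly supported in $U$ it is constant. The path is still genuine near $A\setminus U$, and we replace $A$ by this set.

Let $M_1$ be a small open neighbourhood of $\overline U$, and let $U'$ be the component of $M_1\setminus A$ containing $U$. Let $O\supset A$ be an open set on which the path is genuine. The open set $M'=U'\cup(O\cap M_1)$ contains $\overline U$, and Theorem \ref{thm:BEM}(3) applies to $M'$ and its closed subset $M'\setminus U'\supset A\cap M'$. Cut off the resulting homotopy by a function which has compact support in $M'$ and equals $1$ near $\overline U$.
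\end{proof}

\begin{definition}
A {\bf cone form} of degree $k$ is a $1$-form $\beta$ on $\R^6$ whose coefficients are homogeneous polynomials of degree $k-1$, which vanishes on the Euler field, and whose restriction to $S^5$ is an overtwisted contact form.
\end{definition}

Thus $\beta=|v|^k\beta|_{S^5}$ in polar coordinates, and $d\beta$ is symplectic on $\R^6\setminus\{0\}$.

Cone forms of even degree exist. Indeed, $\mathbb{RP}^5$ has an overtwisted contact form by Theorem \ref{thm:BEM}(1). Lift it to $S^5$ and approximate the lift by a form $\beta'$ with odd polynomial coefficients. Multiplying monomials by powers of $|v|^2$, we make $\beta'$ homogeneous. If $e$ is the Euler field, then $\beta=|v|^2\beta'-\beta'(e)\sum v_i\,dv_i$ is a cone form. {\it We fix $\beta$ and its even degree $k\geq4$ for the rest of the paper.}

\begin{lemma}\label{lem:insert}
Let $\lambda$ be a $1$-form on a $6$-manifold, with $d\lambda$ symplectic. Inside any non-empty open set, $\lambda$ can be changed to a smooth form $\lambda'$ such that $d\lambda'$ is symplectic outside one point, and $\lambda'=\beta$ in suitable coordinates centred at that point.
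\end{lemma}

\begin{proof}
By Darboux's theorem, after adding a compactly supported exact form, $\lambda$ is the standard radial Liouville form on a small ball. After a reflection, $d\beta$ induces the standard orientation. Since $\pi_5(\mathbb{CP}^3)=0$, the manifold $S^5\times[0,1]$ is an almost symplectic cobordism from $(S^5,\ker\beta)$ to the standard contact sphere. Make it a Liouville cobordism by Theorem \ref{thm:EM}. Glue a star-shaped domain of $(\R^6,\beta)$ to its negative end, and the exterior of a star-shaped domain of the standard $\R^6$ to its positive end. We get a form on $\R^6$ which is standard outside a compact set. After rescaling, it can be inserted in the small ball.
\end{proof}

\section{Admissible forms}

Let $S$ be a manifold diffeomorphic to $S^6$ and let $N\in\{1,2,\dots,\infty\}$. On $S\times\R\times\R^2$, with coordinates $(s,z_1,z_2)$ on the last two factors, put
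$$\kappa_1=2+\frac1{4N},\qquad\kappa_2=1+\frac1{4N},\qquad \zeta_j=e^{-\kappa_js}dz_j.$$
The group $G$ of maps $(s,z_j)\mapsto(s+s_0,\ e^{\kappa_js_0}z_j+c_j)$ preserves $ds,\zeta_1,\zeta_2$ and is transitive on the fibres over $S$. Given smooth functions $a_1,a_2,b$ and a smooth $1$-form $\mu$ on $S$, consider the $G$-invariant form
\begin{equation}\label{eq:alpha}
\alpha=a_1\zeta_1+a_2\zeta_2+\tilde\mu,\qquad \tilde\mu=\mu+\frac bN\,ds.
\end{equation}
With $\nabla a_j=da_j-\kappa_ja_j\,ds$, expansion gives
\begin{multline}\label{eq:vol}
\alpha\wedge(d\alpha)^4=-4\big[\,3\tilde\mu\wedge(d\tilde\mu)^2\wedge\nabla a_1\wedge\nabla a_2\\
+(a_1\nabla a_2-a_2\nabla a_1)\wedge(d\tilde\mu)^3\,\big]\wedge\zeta_1\wedge\zeta_2 .
\end{multline}
The factor $1/N$ occurs in the bracket only together with $ds$. Hence
\begin{equation}\label{eq:D}
\alpha\wedge(d\alpha)^4=\Big(D+\frac{D'}N\Big)\,{\rm vol}_S\wedge ds\wedge\zeta_1\wedge\zeta_2,
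\end{equation}
where the functions $D,D'$ on $S$ are polynomials in the $1$-jets of the data and do not depend on $N$.

When $N=\infty$ and $a_1a_2\ne0$, we can write
\begin{equation}\label{eq:lambda}
\alpha=a_1e^{-2s}\,(dz_1+H\,dz_2+H^2\lambda),\qquad H=e^s\frac{a_2}{a_1},\quad \lambda=\frac{a_1}{a_2^2}\,\mu .
\end{equation}
In this case $\alpha$ is contact exactly where $d\lambda$ is symplectic.

\begin{definition}\label{def:adm}
The form \eqref{eq:alpha} is {\bf admissible} if there is a set $\Pi\subset S$ of four points such that:
\begin{enumerate}
\item $a_1a_2$ is positive at two points of $\Pi$ and negative at the other two;
\item each $p\in\Pi$ is the centre of coordinates $v\in\R^6$ in which $b=O(|v|^k)$ and $\mu=\beta_p+O(|v|^k)$, where $\beta_p$ is a cone form of degree $k$;
\item $\alpha$ is a contact form on $W=(S\setminus\Pi)\times\R\times\R^2$.
\end{enumerate}
\end{definition}

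\begin{remark}\label{rem:stable}
Assume (1) and (2). Near $p$, the bracket in \eqref{eq:vol} equals
$$a_1(p)a_2(p)\,ds\wedge(d\beta_p)^3+O(|v|^{3k-5}),$$
and the first term is comparable to $|v|^{3k-6}$. So $\alpha$ is contact over a punctured neighbourhood of $p$. This neighbourhood can be taken independent of $N$, and of $C^k$-small perturbations of the data which preserve the $(k-1)$-jets of $\mu$ and $b$ at $p$.
\end{remark}

We attach a metric to an admissible form. Put $h_p=a_2(p)/a_1(p)$ and, near $p$, consider the coframe
\begin{equation}\label{eq:coframe}
\frac{dv_1}{|v|},\ \dots,\ \frac{dv_6}{|v|},\quad\frac{ds}{|v|},\quad\frac{\zeta_2}{|v|^{k-1}},\quad\frac{\zeta_1+h_p\zeta_2}{|v|^k}.
\end{equation}
Let $g$ be a $G$-invariant Riemannian metric on $W$ for which these coframes are orthonormal near $\Pi$. Let $r>0$ be a smooth function on $S\setminus\Pi$ equal to $|v|$ near $\Pi$.

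\begin{proposition}\label{prop:equiv}
Let $\alpha$ and $\alpha'$ be admissible forms with the same $N$, and let $(W,g,r)$ and $(W',g',r')$ be attached to them. Then there is a diffeomorphism $\Phi\colon W\to W'$ which sends $\ker\alpha$ to $\ker\alpha'$, is bi-Lipschitz for $g$ and $g'$, and is such that $s\circ\Phi-s$ and $\log(r'\circ\Phi)-\log r$ are bounded.
\end{proposition}

\begin{proof}
Choose a diffeomorphism $\psi\colon S\to S'$ sending $\Pi$ to $\Pi'$, respecting the sign of $a_1a_2$, and given near each point of $\Pi$ by an orthogonal map in the coordinates $v$. Let $\varphi$ be a function on $S$, locally constant near $\Pi$. The $G$-equivariant map $(q,s,z)\mapsto(\psi(q),s+\varphi(q),z)$ pulls $\alpha'$ back to an admissible form and multiplies $h'_{\psi(p)}$ by $e^{\varphi(p)}$. We choose $\varphi$ so that the numbers $h_p$ of the two forms agree, and the orientation of $\psi$ so that their contact orientations agree. Then the two metrics are uniformly equivalent, and so are $r$ and $r'$. Thus we may assume that $(W,g,r)=(W',g',r')$. Put
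$$\alpha_0=r^{-k}\alpha,\qquad \alpha_1=r^{-k}\alpha'.$$

Call a formal path on $W$ {\it bounded} if $\alpha_t$, $\omega_t$ and each of their derivatives, covariant or in $t$, are bounded for $g$, and $|\alpha_t\wedge\omega_t^4|$ is bounded below. We produce a bounded genuine path from $\alpha_0$ to $\alpha_1$ in three steps.

\begin{claim}\label{cl:charts}
The metric $g$ is complete. There are open embeddings $\iota_i\colon\Omega_i\to W$, $i\in I$, and connected open sets $U_i\Subset\Omega_i$, with only two different pairs $(\Omega_i,U_i)$, such that:
\begin{enumerate}
\item the metrics $\iota_i^*g$ lie in a $C^\infty$-compact set of metrics, and the forms $\iota_i^*\alpha_0$, $\iota_i^*\alpha_1$ lie in a $C^\infty$-compact set of contact forms overtwisted on $U_i$;
\item the sets $\iota_i(U_i)$ cover $W$;
\item $I$ splits into finitely many classes, in each of which the sets $\iota_i(\Omega_i)$ are pairwise disjoint.
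\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:charts}]
For $p\in\Pi$ and small $\eps>0$, define on compact subsets of $(\R^6\setminus\{0\})\times\R^3$ the map into $W$
$$j_{p,\eps}(v,s,z_1,z_2)=(\eps v,\ \eps s,\ \eps^kz_1-h_p\eps^{k-1}z_2,\ \eps^{k-1}z_2).$$
The pull-back of \eqref{eq:coframe} extends smoothly to $\eps=0$. Since $\kappa_1-\kappa_2=1$, its limit is the coframe
$$dv_i/|v|,\quad ds/|v|,\quad dz_2/|v|^{k-1},\quad (dz_1+h_ps\,dz_2)/|v|^k.$$
Likewise $j_{p,\eps}^*\alpha_0$ extends smoothly to $\eps=0$, with limit
$$|v|^{-k}\big(a_1(p)\,dz_1+(a_2(p)s+L(v))\,dz_2+\beta_p\big),$$
where $L$ is the differential of $a_2-h_pa_1$ at $p$. Put $P_1=a_1(p)|v|^{-k}$ and $P_2=(a_2(p)s+L(v))|v|^{-k}$. The limit form becomes
$$\beta_p|_{S^5}+P_1\,dz_1+P_2\,dz_2$$
on the product of $S^5$, a half-plane and a plane. The half-plane is symplectomorphic to $\R^2$, and an exact term $df(P,z)$ is removed by following the Reeb flow of $\beta_p|_{S^5}$ for time $f$. So the limit form is contact, and it is overtwisted by two applications of Theorem \ref{thm:CMP}. The same holds for $\alpha_1$.

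Choose connected open sets $U\Subset\Omega\Subset(\R^6\setminus\{0\})\times\R^3$ such that $U$ contains $S^5\times\{0\}$ and all the limit forms are overtwisted on $U$. There is $\eps_0>0$ such that the pulled-back forms remain overtwisted on $U$ for $\eps\le\eps_0$. Next, choose connected open sets $U'\Subset\Omega'\Subset W$ such that $U'$ contains $\{r\ge\eps_0,\ s=0,\ z=0\}$ and one of the sets $j_{p,\eps_0}(U)$.

The $G$-translates of the maps $j_{p,\eps}|_\Omega$, $\eps\le\eps_0$, and of the inclusion of $\Omega'$ satisfy (1). Every point of $W$ is the image, under one of them, of a point of a fixed compact subset of $U$ or $U'$. Hence, for some $\delta>0$, every $\delta$-ball lies in an image of $U$ or $U'$. In particular, $g$ is complete and has bounded geometry. Take one such chart for each point of a maximal $\delta$-separated set. Then (2) holds. The charts have bounded diameter, so each meets a bounded number of others, and this gives (3).
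\end{proof}

\begin{claim}\label{cl:formal}
There is a bounded formal path from $(\alpha_0,d\alpha_0)$ to $(\alpha_1,d\alpha_1)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:formal}]
Let $\overline S$ be the compact manifold with boundary obtained from $S$ by using polar coordinates at $\Pi$. The bundle $TW/G$ over $S\setminus\Pi$ extends to a bundle $E$ over $\overline S$ for which \eqref{eq:coframe} is a smooth coframe up to the boundary. The exterior derivatives of the forms \eqref{eq:coframe} have smooth coefficients on $\overline S$ in this coframe. So smooth tensors on $E$ define tensors on $W$ which are bounded together with all their covariant derivatives.

By Definition \ref{def:adm}(2), the pairs $(\alpha_0,d\alpha_0)$ and $(\alpha_1,d\alpha_1)$ are smooth on $E$. They are non-degenerate on $\partial\overline S$, since the limit forms above are contact. They are therefore sections of a bundle over $\overline S$ whose fibre is homotopy equivalent to $SO(9)/U(4)$. As $\overline S$ is homotopy equivalent to a wedge of three $5$-spheres, the two sections are homotopic by \eqref{eq:htpy}.
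\end{proof}

\begin{claim}\label{cl:step}
Suppose that a bounded formal path from $\alpha_0$ to $\alpha_1$ is genuine on the $\eps$-neighbourhood of a closed set $A$, and let $J\subset I$ be one of the classes. Then there are $\eps'>0$ and a bounded formal path with the same ends which is genuine on the $\eps'$-neighbourhood of $A\cup\bigcup_{i\in J}\iota_i(\overline{U_i})$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:step}]
We record a path by the forms $\alpha_t$ and $\gamma_t=\omega_t-d\alpha_t$. For $i\in J$, let $(g^i,\alpha^i_t,\gamma^i_t,A^i)$ be the pull-back of $(g,\alpha_t,\gamma_t,A)$ by $\iota_i$. These data form a relatively compact set, for the local $C^\infty$ topology on tensors and the local Hausdorff topology on closed sets.

Let $(g^*,\alpha_t^*,\gamma_t^*,A^*)$ be a point of its closure, defined on the model $(\Omega,U)$. It is a formal path, genuine near $A^*$, whose ends are overtwisted on $U$. Lemma \ref{lem:local} gives a formal path $(\tilde\alpha_t,\tilde\gamma_t)$ which agrees with it outside a compact neighbourhood $C\subset\Omega$ of $\overline U$ and has $\tilde\gamma_t=0$ near $A^*\cup\overline U$. Choose a smooth function $\chi$ equal to $0$ near $\overline U$ and to $1$ outside $C$. Whenever the $i$-th datum is close enough to the chosen one, replace it by
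$$\big(\tilde\alpha_t+\alpha^i_t-\alpha^*_t,\ \ \tilde\gamma_t+\chi\,(\gamma^i_t-\gamma^*_t)\big).$$
This agrees with $(\alpha^i_t,\gamma^i_t)$ outside $C$ and for $t$ near $0$ and $1$. On $C$ it is close to $(\tilde\alpha_t,\tilde\gamma_t)$, hence uniformly non-degenerate. Its second entry vanishes on a fixed neighbourhood of $\overline U$. It also vanishes within a fixed distance of $A^i$, because at such points of $C$ all three forms $\tilde\gamma_t,\gamma_t^i,\gamma_t^*$ vanish.

By compactness, finitely many choices of $(\tilde\alpha_t,\tilde\gamma_t,\chi)$ serve for all $i\in J$. The modifications have disjoint supports, so we can perform them simultaneously, with uniform bounds.
\end{proof}

Start from Claim \ref{cl:formal} with $A=\emptyset$, and apply Claim \ref{cl:step} once for each class. We obtain a bounded path of contact forms $\alpha_t$. Gray's vector field $V_t\in\ker\alpha_t$, defined by $d\alpha_t(V_t,\cdot)=-\dot\alpha_t$ on $\ker\alpha_t$, is bounded together with its covariant derivative. Since $g$ is complete, its flow exists up to time one. The time-one map $\Phi$ sends $\ker\alpha_0$ to $\ker\alpha_1$, is bi-Lipschitz, and moves points a bounded distance. Finally, $ds$ and $d\log r$ are bounded for $g$, which gives the last assertion.
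\end{proof}

\section{Two polynomial cones}

Give $\R^7$ the weights $(1,\dots,1)$ or $(1,\dots,1,2)$, and let $\sigma$ be the dilation by $-1$. Let $R$ be a weighted homogeneous polynomial of degree $4$, positive outside the origin. Put $\rho=R^{1/4}$ and $S=\{R=1\}$. We extend functions and forms from $S$ to $\R^7\setminus\{0\}$ by pulling back along the orbits of the positive dilations.

For finite $N$, the function $s=N\log R$ identifies $(\R^7\setminus\{0\})\times\R^2$ with $S\times\R\times\R^2$, and
$$\zeta_1=\rho^{-(8N+1)}dz_1,\qquad\zeta_2=\rho^{-(4N+1)}dz_2.$$
We give $z_1$ and $z_2$ the weights $8N+1$ and $4N+1$. Then $G$ is generated by the positive dilations of $\R^9$ and the translations in $z$. A vector is called {\it vertical} if its projection to $\R^7$ is zero.

\begin{definition}\label{def:real}
A system of polynomial vector fields on $\R^9$, homogeneous of degree $-1$ and with coefficients independent of $z$, {\bf realizes} an admissible form $\alpha$ if it spans $\ker\alpha$ on $W$ and splits into two subsystems with the following properties on $S$, near each $p\in\Pi$:
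\begin{enumerate}
\item the fields of the first have $z$-components $O(|v|^{k-1})$, and their projections span $\R^7$ at $p$;
\item the fields of the second are vertical, and the largest absolute value of their $z_2$-components is comparable to $|v|^{k-2}$.
\end{enumerate}
\end{definition}

A homogeneous polynomial system is also preserved, up to sign, by the dilation by $-1$. So the forms that we construct must be symmetric under $\sigma$. We shall use that a smooth function can be $C^k$-approximated on a compact set by polynomials having the same $k$-jets at finitely many given points.

\begin{proposition}\label{prop:X}
For the weights $(1,\dots,1)$ on $\R^7$ and every sufficiently large $N$, some admissible form is realized.
\end{proposition}

\begin{proof}
Take $R=|x|^4$ and write $x=(x',x'')\in\R^4\times\R^3$. On $S=S^6$, let $h=|x'|^2-|x''|^2$. The hypersurface $\Gamma=\{h=0\}\cong S^3\times S^2$ divides $S$ into
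$$S_+=\{h\ge0\}\cong S^3\times D^3\qquad\text{and}\qquad S_-=\{h\le0\}\cong D^4\times S^2.$$
Here $\sigma$ acts by $-1$ on each factor. We call a form {\it odd} if $\sigma$ changes its sign. We shall glue two Liouville forms along $\Gamma$, as in Giroux's theory of convex hypersurfaces \cite{Gi}.

\begin{claim}\label{cl:liouville}
There are odd $1$-forms $\lambda_\pm$ on $S_\pm$ with the following properties. Each $d\lambda_\pm$ is symplectic outside two antipodal interior points, near which $\lambda_\pm$ is a cone form of degree $k$ in suitable coordinates. The Liouville fields point outwards along $\Gamma$, and the two forms induce the same cooriented contact structure on $\Gamma$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:liouville}]
Let $\tau_1,\tau_2,\tau_3$ be a basis of left-invariant $1$-forms on the group $S^3$. The canonical form $\sum x''_i\tau_i$ of $T^*S^3$ is an odd Liouville form on $S^3\times D^3$.

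Next, consider the unit disc bundle in $T^*S^2\times\R^2$. Its points are $(q,\xi,t_1,t_2)$, where $q\in S^2$ and $\xi\perp q$ are imaginary quaternions. The Liouville form $\xi\cdot dq+\frac12(t_1dt_2-t_2dt_1)$ changes sign under $(q,\xi,t_1,t_2)\mapsto(-q,\xi,-t_1,t_2)$. The diffeomorphism
$$(q,\xi,t_1,t_2)\mapsto\big((t_2+\xi+t_1q)\,q,\ q\big)\in D^4\times S^2$$
turns this involution into $\sigma$. So $S_-$ also has an odd Liouville form. After a reflection of $D^4$, if necessary, the two contact forms on $\Gamma$ induce the same orientation. Both contact structures have $c_1=0$.

Take the boundary connected sum of $S_+$ with $(D^6,\beta)$ along a Weinstein $1$-handle \cite{We}, and do the same with $(D^6,-\beta)$ at the antipodal place. Treat $S_-$ likewise. This does not change $S_\pm$ as manifolds with involution. We get odd forms $\lambda_\pm$ with the required singular points. The contact structures $\xi_\pm$ which they induce on $\Gamma$ still have $c_1=0$, and each now has an overtwisted ball disjoint from its antipode. It remains to show that $\xi_+$ and $\xi_-$ are equivariantly isotopic, since such an isotopy extends to $S_-$.

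Odd, positively oriented almost contact structures on $\Gamma$ are sections of a bundle over $\Gamma/\sigma$ whose fibre is homotopy equivalent to $\mathbb{CP}^3$. Since $\pi_i(\mathbb{CP}^3)=0$ for $i\le5$, $i\neq2$, the only obstruction to a homotopy between two sections lies in $H^2(\Gamma/\sigma;\pi_2)$. The first Chern class embeds $\pi_2$ in $\Z$, and changes sign with $\omega$. Hence the local system $\pi_2$ is the sign system $\Z^-$. We have $H^1(\Gamma;\Z)=0$ and $H^2(\Z/2;\Z^-)=0$, so the Cartan--Leray spectral sequence shows that
$$H^2(\Gamma/\sigma;\Z^-)\longrightarrow H^2(\Gamma;\Z)\cong\Z$$
is injective. A non-zero multiple of the image of the obstruction is $c_1(\xi_+)-c_1(\xi_-)=0$. Thus there is an odd formal path from $\xi_+$ to $\xi_-$.

After equivariant isotopies, both structures are overtwisted on one small ball of $\Gamma/\sigma$. Cover $\Gamma/\sigma$ by the interiors of finitely many embedded closed balls containing it. Apply Lemma \ref{lem:local} to a lift of each of these in turn, and make the corresponding change on the other lift. We obtain a path of odd contact forms. Gray's vector field for this path is $\sigma$-invariant, and gives the isotopy.
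\end{proof}

Let $\alpha_\Gamma$ be an odd contact form for the common contact structure, extended to a collar of $\Gamma$ with coordinate $h$. Complete $(S_\pm,\lambda_\pm)$ by cylindrical ends, and identify the completions equivariantly with the interiors of $S_\pm$ so that $\lambda_\pm=h^{-2}\alpha_\Gamma$ near $\Gamma$. Then $\mu=h^2\lambda_\pm$ is a smooth odd form on $S$. Take $a_1=1$, $a_2=h$, $b=0$, and let $\Pi$ consist of the four singular points.

For $N=\infty$, the form \eqref{eq:alpha} is contact over $S\setminus(\Gamma\cup\Pi)$ by \eqref{eq:lambda}. Near $\Gamma$ it is proportional to $dz_1+e^sh\,dz_2+e^{2s}\alpha_\Gamma$. This is contact because $d(e^sh)\wedge(d(e^{2s}\alpha_\Gamma))^3\ne0$. So the form is admissible.

Replace $\mu$ by a $C^k$-close odd polynomial form with the same $k$-jets at $\Pi$. By \eqref{eq:D} and Remark \ref{rem:stable}, the resulting form $\alpha$ is admissible for all large $N$. We have
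$$\rho^{8N+1}\alpha=dz_1+R^Nh\,dz_2+R^{2N}|x|\,\mu .$$
On $S$, let $f=\prod_{p\in\Pi/\sigma}(1-\langle x,p\rangle^2)^{(k-2)/2}$. By parity, the extensions of $h$ and $f$, and the coefficients of $|x|\mu$, are polynomials divided by powers of $R$. Therefore, for large $N$, the fields
\begin{align*}
X_i&=\partial_{x_i}-R^{2N}|x|\,\mu(\partial_{x_i})\,\partial_{z_1}\qquad(1\le i\le7),\\
X_8&=R^Nf\,(\partial_{z_2}-R^Nh\,\partial_{z_1})
\end{align*}
are polynomial. They realize $\alpha$, with $X_8$ as the second subsystem.
\end{proof}

\begin{proposition}\label{prop:Y}
For the weights $(1,\dots,1,2)$ on $\R^7$ and every sufficiently large $N$, some admissible form is realized.
\end{proposition}

\begin{proof}
Use coordinates $x\in\R^2$ and $u\in\R^4$ of weight one, and $y$ of weight two. Put
\begin{gather*}
R=|x|^4+|u|^4+y^2,\qquad T=|x|^4/R,\\
\theta=dy+u_1du_2-u_2du_1+u_3du_4-u_4du_3,\qquad \eta=\theta-2T\,dy+y\,dT .
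\end{gather*}
The form $\eta$ is $\sigma$-invariant and homogeneous of degree two. So $\eta=\rho^2(\mu_0+b_0\,dR/R)$, where $\mu_0=\eta|_S$ and $b_0$ is a function on $S$. The data $(a_1,a_2,\mu,b)=(x_1,x_2,\mu_0,b_0)$ give
$$\rho^2\alpha=\eta+x_1R^{-2N}dz_1+x_2R^{-N}dz_2 .$$

\begin{claim}\label{cl:sign}
For these data and a suitable orientation of $S$, the function $D$ in \eqref{eq:D} is comparable to $|x|^4$, and $D'>0$ on $\{x=0\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sign}]
Put $q=|u|^2$, so that $\theta=dy+q\tau$, where $\tau$ is the standard contact form of $S^3$. For any $1$-form $B$ in the variables $(y,q)$,
$$(B+q\tau)\wedge(d(B+q\tau))^2=2q\,(B\wedge dq+q\,dB)\wedge\tau\wedge d\tau .$$
On $S$ we have $T=1-y^2-q^2$ and $\mu_0=B+q\tau$, with $B=(1-2T)dy+y\,dT$. Then $dB=-6q\,dy\wedge dq$, and
$$B\wedge dq+q\,dB=(1-2T-2y^2-6q^2)\,dy\wedge dq=-(1+4q^2)\,dy\wedge dq.$$
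Hence $\mu_0\wedge(d\mu_0)^2=-(1+4q^2)\,\theta\wedge(d\theta)^2$ on $S$. Also $(d\mu_0)^3=0$, since $\mu_0$ is pulled back from the five-dimensional space of $(u,y)$.

Let $\Theta=\theta\wedge(d\theta)^2\wedge dx_1\wedge dx_2$, a volume form on $\R^7$. Along $S$, we regard the bracket in \eqref{eq:vol} as a $7$-form on $\R^7$, using $ds=N\,dR$. It is affine in $N$, and the coefficient of $N$ is
$$-3\mu_0\wedge(d\mu_0)^2\wedge dR\wedge(2x_1dx_2-x_2dx_1)=12\,(1+4q^2)\,|x|^2(2x_1^2+x_2^2)\,\Theta .$$
On $\{x=0\}$ we have $\eta=\theta$ and $d\eta=d\theta$, and the bracket equals $3\Theta$. This proves both assertions.
\end{proof}

We now create the four singular points. By Claim \ref{cl:sign} and \eqref{eq:lambda}, the form $\lambda=x_1\mu_0/x_2^2$ has symplectic differential on $\{x_1x_2\ne0\}$. Apply Lemma \ref{lem:insert} in a small ball where $x_1,x_2>0$, and in one where $x_1>0>x_2$. Copy the resulting changes of $\mu_0$ by $\sigma$. We get a $\sigma$-invariant form $\mu_1$ and a set $\Pi$ of four points. Let $b_1$ be a $\sigma$-invariant function which vanishes near $\Pi$ and equals $b_0$ near $\{x=0\}$. The new data satisfy (1) and (2) of Definition \ref{def:adm}, and $D>0$ outside $\Pi\cup\{x=0\}$.

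Next we make the data algebraic. Let $F$ be the map on $S$ whose components are the functions $|x|^2m/R$, where $m$ runs over the monomials of weight two. Let $\mathcal A$ be the algebra generated by these components, and note that $T\in\mathcal A$. The map $F$ vanishes exactly on $\{x=0\}$. Elsewhere it determines $|x|^2$, and then all the monomials $m$, smoothly. So it embeds $\{x\neq0\}/\sigma$ as a closed submanifold of a punctured Euclidean space.

The differences $\mu_1-\mu_0$ and $b_1-b_0$ are $\sigma$-invariant and compactly supported in $\{x\ne0\}$. After division by $|x|^2T^2$, they are therefore pull-backs by $F$ of smooth tensors. Approximate these tensors by polynomial ones. We obtain
$$\mu=\mu_0+|x|^2T^2\nu,\qquad b=b_0+|x|^2T^2\phi,\qquad \nu\in\mathcal A\,d\mathcal A,\quad\phi\in\mathcal A,$$
which are $C^k$-close to $\mu_1,b_1$ and have the same $k$-jets at $\Pi$. Moreover, $\nu$ is $C^k$-small near $\{x=0\}$.

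Near $\{x=0\}$, the function $D$ changes by at most a small multiple of $|x|^9$, so it stays comparable to $|x|^4$. On $\{x=0\}$, the function $D'$ does not change. Hence $D+D'/N>0$ on a neighbourhood of $\{x=0\}$ independent of $N$. Near $\Pi$ we use Remark \ref{rem:stable}, and on the remaining compact set $D>0$. Thus the form $\alpha$ given by $(x_1,x_2,\mu,b)$ is admissible for all large $N$.

It remains to realize $\alpha$. Let $\mathcal R=\R[x,u,y,1/R]$. By construction,
$$\alpha^\sharp:=\rho^2\alpha=\tilde\eta+x_1R^{-2N}dz_1+x_2R^{-N}dz_2,$$
where $\tilde\eta$ does not depend on $N$, the coefficients of $\tilde\eta-\theta$ lie in $|x|^2\mathcal R$, and $\tilde\eta=O(|v|^{k-1})$ at $\Pi$. Put
$$c=1-\prod_{p\in\Pi}\big(1-T/T(p)\big)^k,\qquad f=\prod_{p\in\Pi/\sigma}|F-F(p)|^{k-2}.$$
Then $c\in|x|^2\mathcal R$ and $1-c=O(|v|^k)$. The function $f$ belongs to $\mathcal A$, vanishes on $S$ only at $\Pi$, and is comparable to $|v|^{k-2}$ there. Let $Z_1,\dots,Z_8$ be the fields
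$$\partial_{x_j},\quad \partial_{u_i}-\theta(\partial_{u_i})\partial_y,\quad x_1\partial_y-(1-c)R^{2N}\partial_{z_1},\quad x_2\partial_y-(1-c)R^{N}\partial_{z_2}.$$
Each $\alpha^\sharp(Z_i)$ is independent of $N$, lies in $|x|^2\mathcal R$, and is $O(|v|^{k-1})$ at $\Pi$. Define
\begin{align*}
Y_i&=Z_i-\frac{\alpha^\sharp(Z_i)}{|x|^2}\,\big(x_1R^{2N}\partial_{z_1}+x_2R^N\partial_{z_2}\big)&&(1\le i\le8),\\
Y_{8+j}&=\frac{x_j|x|^2f}{R}\,\big(x_2R^{2N}\partial_{z_1}-x_1R^N\partial_{z_2}\big)&&(j=1,2).
\end{align*}
These fields lie in $\ker\alpha$, are homogeneous of degree $-1$, and are polynomial for large $N$.

At a point of $W$ with $x=0$, the fields $Y_1,\dots,Y_8$ equal $Z_1,\dots,Z_8$ and are independent. Where $x\ne0$, their projections span $\R^7$, and on $W$ one of the vertical fields $Y_9,Y_{10}$ is non-zero. So the system spans $\ker\alpha$ on $W$. It realizes $\alpha$, with $Y_9,Y_{10}$ as the second subsystem.
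\end{proof}

\section{Answer to the metric corank problem}

We can now compare the two cones.

\begin{theorem}\label{thm:main}
For every sufficiently large integer $N$ there are H\"ormander systems $X$ and $Y$ of polynomial vector fields on $\R^9$, homogeneous of degree $-1$ for the weights
$$(1,1,1,1,1,1,1,8N+1,4N+1)\quad\text{and}\quad(1,1,1,1,1,1,2,8N+1,4N+1)$$
respectively, and a bi-Lipschitz homeomorphism $(\R^9,d_X)\to(\R^9,d_Y)$ fixing the origin. We have
$$\crk(X,0)=2,\qquad \crk(Y,0)=3,\qquad Q(Y,0)=Q(X,0)+1.$$
\end{theorem}

\begin{proof}
We first prove two lemmas about an arbitrary system $X$ realizing an admissible form $\alpha$.

\begin{lemma}\label{lem:horm}
The system $X$ satisfies H\"ormander's condition on $\R^9$, and $\dim\mathcal D_0^j$ is the number of coordinates of weight at most $j$.
\end{lemma}

\begin{proof}
Consider the polynomial ideal generated by the determinants of all $9$-tuples of iterated brackets of the $X_i$. It is homogeneous, and it is non-zero because $\alpha$ is contact on $W$. It is stable under each $X_i$, by the Leibniz rule for the Lie derivative. A non-zero homogeneous element of least degree is therefore killed by all the $X_i$. Hence it is constant on $W$, and the ideal is the unit ideal. This is H\"ormander's condition.

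A bracket of length $j$ is homogeneous of degree $-j$, so its value at $0$ involves only coordinate directions of weight $j$. Since the brackets span $\R^9$ at $0$, the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:metric}
On $\ker\alpha\subset TW$, the norms $|w|_X$ and $\rho\, r\,|w|_g$ are uniformly comparable. Moreover, $(\R^9,d_X)$ is the completion of $W$ for the distance $d_W$ defined by the horizontal curves contained in $W$.
\end{lemma}

\begin{proof}
Both norms transform in the same way under $G$, so we may assume that $\rho=1$ and $z=0$. Away from $\Pi$, they are comparable by compactness. Near $p\in\Pi$, the equation $\alpha(w)=0$ bounds the last form in \eqref{eq:coframe} in terms of the others. Thus $r|w|_g$ is comparable to
\begin{equation}\label{eq:norm}
|\pi w|+|v|^{2-k}\,|dz_2(w)|,
\end{equation}
where $\pi$ is the projection to $\R^7$. By Definition \ref{def:real}, this quantity is bounded when $w$ is one of the $X_i$. So it is $O(|w|_X)$.

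Conversely, subtract from $w$ a combination of the first subsystem which has the same projection and coefficients $O(|\pi w|)$. The remainder lies in the vertical line of $\ker\alpha$, and its $z_2$-component is $O(|dz_2(w)|+|v|^{k-1}|\pi w|)$. It is therefore a multiple of a field of the second subsystem, with coefficient bounded by a constant times \eqref{eq:norm}. This proves the first assertion.

By Chow's theorem, $d_X$ and $d_W$ induce the usual topologies. Small closed $d_X$-balls about $0$ are compact. By homogeneity all of them are, so $d_X$ is complete. The set $\Sigma=\R^9\setminus W$ is a finite union of submanifolds of dimension at most three. In particular, $W$ is dense.

Let a horizontal curve with bounded controls $c_i(t)$ join two points of $W$, and let $\phi_t$ be the flow of $\sum c_i(t)X_i$. The set $\bigcup_t\phi_t^{-1}(\Sigma)$ is a locally Lipschitz image of a set of dimension at most four, so it has measure zero. Hence, from suitable starting points arbitrarily close to the given one, the same controls give curves contained in $W$. Their end points converge to the given ones. It follows that $d_W=d_X$ on $W$.
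\end{proof}

For large $N$, let $X$ and $Y$ be the systems of Propositions \ref{prop:X} and \ref{prop:Y}, realizing admissible forms $\alpha$ and $\alpha'$. By Lemma \ref{lem:horm}, they are H\"ormander systems. Their coranks at the origin are $2$ and $3$, and their homogeneous dimensions there are $12N+9$ and $12N+10$.

Let $\Phi\colon W\to W'$ be given by Proposition \ref{prop:equiv}. It sends $\ker\alpha$ to $\ker\alpha'$, and it changes each of $\rho=e^{s/4N}$, $r$ and $|\cdot|_g$ by a bounded factor. By Lemma \ref{lem:metric}, both $\Phi$ and $\Phi^{-1}$ change the lengths of horizontal curves by a bounded factor. So $\Phi$ extends to a bi-Lipschitz homeomorphism $(\R^9,d_X)\to(\R^9,d_Y)$.

The extension still changes $\rho$ by a bounded factor, so it sends the origin into $\{0\}\times\R^2$. Translations in $z$ are isometries of $d_Y$. Composing with one of them, we get $\Phi(0)=0$.
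\end{proof}

The difference between the coranks can be made as large as we wish.

\begin{corollary}\label{cor:prod}
For every $m\ge1$, there are homogeneous polynomial H\"ormander systems on $\R^{9m}$ of coranks $2m,2m+1,\dots,3m$ at the origin, all bi-Lipschitz equivalent by maps fixing the origin. Their homogeneous dimensions at the origin are pairwise distinct.
\end{corollary}

\begin{proof}
For $0\le j\le m$, take the product of $m-j$ copies of $X$ and $j$ copies of $Y$. Its distance is the product distance, and the corank and the homogeneous dimension are additive.
\end{proof}

\begin{remark}
The balls of radius $t$ about the origin have Lebesgue measure proportional to $t^{12N+9}$ for $d_X$ and to $t^{12N+10}$ for $d_Y$. So, although the two pointed spaces are bi-Lipschitz equivalent, no bi-Lipschitz equivalence between them preserves the Lebesgue measure up to a bounded factor, even near the origin.
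\end{remark}

\begin{remark}
The two systems have the same step $8N+1$ at the origin, so Theorem \ref{thm:main} says nothing about the bi-Lipschitz invariance of the step. We also do not know whether nine is the least dimension in which Problem \ref{prob} has a negative answer.
\end{remark}

\end{document}
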